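\documentclass[12pt,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\hG}{\hat\Gamma}

\begin{document}

\title{A second Ginzburg criterion for the cluster structure of fluctuations near mean-field critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how fluctuations are built from clusters in the Ising model with a long interaction range $R$, in dimensions $d\le3$, on the high temperature side of the critical point. Klein et al.\ argued that a fluctuation consists of $G$ clusters of mass $\e^{-3/2}$, where $\e$ is the reduced temperature and $G=R^d\e^{2-d/2}$ is the Ginzburg parameter. We prove that for all large $G$ the number is of order $\max(1,\e G)$ and the mass is of order $\min(\e^{-2},R^{d/2}\e^{-(d+2)/4})$. The near-mean-field region therefore has two parts. For $\e G\gg1$ we find the limiting distribution of the cluster mass. For $\e G\ll1\ll G$ a fluctuation is Gaussian but is carried by a bounded number of clusters. In the latter regime the cluster size tail has exponent $1/5$ in three dimensions, and the clusters become the sign domains of the Gaussian field in one dimension.
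\end{abstract}

\maketitle

\section{Introduction}

Long-range forces keep mean-field theory accurate close to a critical point, as happens in polymer mixtures~\cite{binder}. The standard description of such systems uses a weak interaction of large range, following Kac et al.~\cite{kac}. We consider Ising spins on a periodic lattice of $V=L^d$ sites with Boltzmann weight $e^{\beta\mathcal E}$, where
\begin{equation}
\mathcal E=\frac12\sum_{x,y}J(x-y)\sigma_x\sigma_y,\qquad
J(x)=\frac{\mathbf 1\{0<|x|\le R\}}{(2R+1)^d-1},
\end{equation}
and $|x|$ is the maximum norm. In terms of the susceptibility $\chi=\sum_x\av{\sigma_0\sigma_x}$ we define
\begin{equation}
\e=\chi^{-1},\qquad \xi=R\e^{-1/2},\qquad G=R^d\e^{2-d/2},\qquad g=\e G=R^d\e^{3-d/2}.
\end{equation}
This definition of the reduced temperature $\e$ absorbs the shift of the critical point due to fluctuations. The length $\xi$ is the correlation length up to a constant, and $G\gg1$ is the usual Ginzburg criterion.

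Clusters are formed by joining parallel spins with probability $1-e^{-2\beta J(x-y)}$~\cite{fk,ck,es}. Klein et al.~\cite{klein00,klein07} asked how they make up a fluctuation. Using scaling arguments, they equated the number of clusters in a correlation volume to the singular free energy of that volume. They concluded that whenever $G\gg1$ a fluctuation is a random signed sum of about $G$ ``fundamental clusters,'' each of mass $\e^{-3/2}$.

Other work suggests that the clusters have a criterion of their own. Chayes et al.~\cite{ccms} predicted that their upper critical dimension is six. This prediction was studied numerically by Fang et al.~\cite{fang} and proved for the critical nearest-neighbor model by van Engelenburg et al.~\cite{egps}. On the complete graph, Luczak and {\L}uczak~\cite{ll} found a percolation scaling window that is wider than the thermal one. Hyperscaling relations for the critical nearest-neighbor clusters in $d=3$ were recently obtained by Li et al.~\cite{lmx}. These works do not treat the dependence on $R$ and $\e$ in low dimensions, which is the subject of this paper.

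In Sec.~\ref{s:spin} we control the spin correlations. In Sec.~\ref{s:gen} we derive differential inequalities for the cluster generating function. Section~\ref{s:struct} gives the mass and number of the clusters, and Secs.~\ref{s:many} and \ref{s:few} treat the regimes $g\gg1$ and $g\ll1$. Section~\ref{s:sum} lists what remains open. The percolation mapping and the known inequalities that we use are stated in the Appendix.

Our results hold under the standing assumption
\begin{equation}\label{hyp}
d\le3,\qquad L\ge3\xi,\qquad G\ge G_0,
\end{equation}
where $G_0$ is a large constant. The symbols $\lesssim$, $\asymp$, and $O(\cdot)$ hide constants that depend only on $d$. Let $\cl_x$ be the cluster of $x$, $s_x$ its number of sites, and $s=s_0$. Because $\av s=\chi$, we can define a random mass $X$ by $P(X=n)=nP(s=n)/\chi$. This probability is the share of the susceptibility carried by clusters of mass $n$. We prove the following.

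(1) Define
\begin{equation}
m=\min\{\chi^2,(\chi\xi^d)^{1/2}\},\qquad N=\chi\xi^d/m^2=\max\{1,g\}.
\end{equation}
Then $X$ is of order $m$, in the sense that
\begin{equation}\label{r1a}
\av X\lesssim m,\qquad P(X\le n)\lesssim(n/m)^{1/2}\quad\text{for all }n>0.
\end{equation}
Let $S$ be the magnetization of the cube $\Lambda=\{|x|\le\xi\}$, and $S_k$ the part of $S$ due to the $k$ clusters with the most sites in $\Lambda$. Then $\av{S^2}\asymp\chi\xi^d$ and
\begin{equation}\label{r1b}
\frac{\av{S_k^2}}{\av{S^2}}\lesssim\Big(\frac kN\Big)^{1/3},\qquad
\frac{\av{(S-S_k)^2}}{\av{S^2}}\lesssim\Big(\frac Nk\Big)^{1/8}.
\end{equation}
Thus of order $N$ clusters are necessary and sufficient to make a fluctuation.

(2) If $g\to\infty$ and $\e\to0$, then $\e^2X$ converges in distribution to the square of a standard normal variable. For fixed $u>0$, the mean number of clusters of mass greater than $u\e^{-2}$ per volume $\xi^d$ is asymptotic to
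\begin{equation}\label{r2}
\frac{g}{\sqrt{2\pi}}\int_u^\infty t^{-5/2}e^{-t/2}\,dt.
\end{equation}

(3) In $d=3$ there is a constant $c>0$ such that
\begin{equation}\label{r3}
P(s\ge n)\asymp n^{-1/2}+R^{-6/5}n^{-1/5}\qquad(1\le n\le cm).
\end{equation}
In $d=1$ let $\ell^2=\frac12\chi\sum_xx^2J(x)$, and suppose that $G\to\infty$, $g\to0$, and $L/\ell\to\lambda<\infty$. Let $\phi$ be the centered Gaussian field with covariance $(1-\partial^2)^{-1}$ on a circle of length $\lambda$. Then the ordered cluster masses, divided by $(\chi\ell)^{1/2}$, converge in finite-dimensional distributions to the ordered areas $\int_I|\phi|$ of the connected components $I$ of $\{\phi\ne0\}$.

\section{Spin correlations in the near-mean-field region}\label{s:spin}

We write $\Gamma(x)=\av{\sigma_0\sigma_x}$. A prime denotes $d/d\beta$, a star a convolution, and a hat a Fourier transform. The function $a(k)=1-\hat J(k)$ satisfies $a(k)\asymp\min(1,R^2|k|^2)$. Because $\chi$ increases with $\beta$, both $G$ and $g$ decrease, and Eq.~\eqref{hyp} holds also at all smaller $\beta$. Define the bubble diagrams $b=(J*\Gamma*\Gamma)(0)$ and $B=(J*J*\Gamma*\Gamma)(0)$. We will show that
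\begin{equation}\label{spin}
\beta\le2,\qquad b\le4B\lesssim1/G,\qquad (1-b)\chi^2\le\chi'\le\chi^2,\qquad \sum_x|x|^2\Gamma(x)\lesssim\chi\xi^2.
\end{equation}
The method of comparing upper and lower differential inequalities is due to Aizenman~\cite{aiz}; see Ref.~\cite{dmps} for a recent general version.

Equation~\eqref{simon}, together with $J(0)=0$ and $\Gamma\ge\delta_0$, gives $b\le(J*\Gamma)(0)+\beta B\le2\beta B$. Differentiating $\Gamma$ and using Eq.~\eqref{tree} gives
\begin{equation}\label{dG}
\Gamma'=\Gamma*J*\Gamma-U,\qquad0\le U\le b\,\Gamma*\Gamma.
\end{equation}
The bounds on $\chi'$ follow by summation. In particular $\beta\ge1-1/\chi$.

We bound $B$ by a continuity argument. Suppose that $\beta\le2$ and $B\le2C_1/G$ on an interval starting at $\beta=0$, where $C_1$ will be chosen below. Because $1/G\propto\chi^{2-d/2}$, we can take $G_0$ so large that on this interval
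\begin{equation}\label{small}
b\le1/64,\qquad\int b\chi\,d\beta\le1/32.
\end{equation}
Then $\chi'\ge63\chi^2/64$, and hence $\beta\le64/63$.

Fix $k$ and put $y=\hG(k)\in[0,\chi]$. From Eq.~\eqref{dG} we have $y'=\hat Jy^2-\hat U(k)$, with
\begin{equation}
|\hat U(k)|\le\hat U(0)\le b\chi^2,\qquad0\le\hat U(0)-\hat U(k)\le b(\chi^2-y^2).
\end{equation}
The ratio $r=y/\chi$ obeys $r'\le\chi(r^2-r+2b)$, so it cannot cross $1/16$ from below. As long as $r>1/16$, the quantity $z=1/y-1/\chi$ obeys
\begin{equation}
z'\ge a-b(\chi^2-y^2)/y^2\ge a-17b\chi z,
\end{equation}
so that $z\ge a\beta/2$ by Eq.~\eqref{small}. Therefore $\hG(k)>\chi/16$ implies $a(k)\le30/(\beta\chi)$. For $\chi$ larger than a constant this forces $|k|\lesssim1/\xi$, and there are only $O(V/\xi^d)$ such wave vectors. We use $U\ge0$ once more and find
\begin{equation}\label{dB}
B'\le\frac2V\sum_k\hat J^3\hG^3\le\frac{\chi B}8+O(\chi^3/\xi^d).
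\end{equation}
For bounded $\chi$ the same estimate follows from $\sum_xJ^2\lesssim R^{-d}$.

Equation~\eqref{dB} gives $dB/d\chi\le B/(4\chi)+O(R^{-d}\chi^{1-d/2})$, and $B\lesssim R^{-d}$ at $\chi=1$. Because $1/4<2-d/2$, integration gives $B\le C_1/G$ with a constant $C_1$ that depends only on $d$. Both assumed bounds have been strictly improved, so they hold throughout the region~\eqref{hyp}.

For the last bound in Eq.~\eqref{spin} let $\Delta=\chi-y$. Then $\Delta'\le a\chi^2+2\chi\Delta$, so $(\Delta/\chi^2)'\le a+2b\chi(\Delta/\chi^2)$ and $\Delta\le4a\chi^2$. We take $k$ of length $2\pi/L$ along the $i$th axis and use $1-\cos kx_i\ge8x_i^2/L^2$. The result is $\sum_xx_i^2\Gamma(x)\lesssim R^2\chi^2=\chi\xi^2$, which completes the proof of Eq.~\eqref{spin}. We will often use the consequence
\begin{equation}\label{dbeta}
d\beta\le2\,d\chi/\chi^2,\qquad\beta_2-\beta_1\le2/\chi(\beta_1).
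\end{equation}

Clearly $\av{S^2}\le\chi|\Lambda|$. For the reverse bound, take a cube whose side is a large fixed multiple of $\xi$, or the whole system if that is smaller. By the last bound in Eq.~\eqref{spin}, the variance of its magnetization is at least $\chi/2$ times its volume. This cube splits into a bounded number of subsets of translates of $\Lambda$, so the triangle inequality and $\Gamma\ge0$ give $\av{S^2}\gtrsim\chi\xi^d$. By Eq.~\eqref{tree} the fourth cumulant of $S$ is at most $2|\Lambda|\chi^4\lesssim\av{S^2}^2/G$ in magnitude. Equation~\eqref{newman} then shows that $S/\av{S^2}^{1/2}$ becomes Gaussian as $G\to\infty$, whatever the value of $g$.

\section{Cluster interactions and the generating function}\label{s:gen}

\subsection{Excluded volume}

We write $x\con y$ if $x$ and $y$ are in the same cluster. For two functions of the cluster size define the bilinear form
\begin{equation}
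D_v(F_1,F_2)=\av{F_1(s)}\av{F_2(s)}-\av{F_1(s_0)F_2(s_v);\,0\ncon v}.
\end{equation}
Given $\cl_0=A$, the other clusters are those of the model with $A$ removed, and are stochastically smaller. Hence
\begin{equation}\label{Dpos}
D_v(F_1,F_2)\ge0\quad\text{if $F_1,F_2\ge0$ and $F_2$ is nondecreasing.}
\end{equation}

Let $\chi_A(v)$ be the mean size of $\cl_v$ when $A$ is removed, with $\chi_A(v)=0$ for $v\in A$. Multiply the couplings that touch $A$ by $t\in[0,1]$. By the Lebowitz and Griffiths inequalities, the $t$ derivative of $\av{\sigma_v\sigma_x}$ is at most
\[
\beta\sum_{u\in A}\sum_{y}J(u-y)\big[\Gamma(v-u)\Gamma(y-x)+\Gamma(v-y)\Gamma(u-x)\big].
\]
We integrate over $t$ and sum over $x$. With $w=2(\Gamma+J*\Gamma)$ we obtain $\chi-\chi_A(v)\le\chi\sum_{u\in A}w(v-u)$, a bound that is trivial for $v\in A$. Setting $A=\cl_0$ gives, for $F\ge0$,
\begin{equation}\label{Dup}
D_v(F,s)\le\chi\sum_uw(v-u)\av{F(s);\,0\con u}.
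\end{equation}

For $F=1$ the left-hand side is $\av{s;0\con v}$. Equation~\eqref{Dup} is then a form of the tree-graph inequality, known for independent percolation~\cite{an} and for Ising clusters~\cite{egps}. Summing it over $v$, without and with the weight $J(v)$, gives
\begin{equation}\label{m2}
\av{s^2}\le4\chi^3,\qquad\sum_vJ(v)\av{s;0\con v}\le10\chi B.
\end{equation}

We also need the third moment. Let $Q=\sum_\cl|\cl|^2$. The definition of $D_v$ and Eq.~\eqref{Dup} give
\[
\av{s^3}-\mathrm{Var}(Q)/V=\sum_vD_v(s,s)\le16\chi^5.
\]
The total magnetization is a sum of cluster masses with independent signs, so its fourth cumulant is $3\,\mathrm{Var}(Q)-2V\av{s^3}$. This cumulant is not positive by Eq.~\eqref{tree}. Hence $\mathrm{Var}(Q)/V\le\frac23\av{s^3}$, and
\begin{equation}\label{m3}
\av{s^3}\le48\chi^5.
\end{equation}

\subsection{Temperature dependence}

A change of $\beta$ alters both the spins and the bond probabilities. As shown in the Appendix,
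\begin{equation}\label{russo}
\av{F(s)}'=\mathrm{Cov}(F(s),\mathcal E)+\mathcal P[F],\qquad
\mathcal P[F]=\sum_vJ(v)\av{s_0[F(s_0+s_v)-F(s_0)];\,0\ncon v}.
\end{equation}
The term $\mathcal P[F]$ is the derivative with respect to the bond probabilities at fixed spins, and describes the merging of clusters. We apply Eq.~\eqref{russo} to the generating function
\[
M(\beta,h)=\av{f(s)},\qquad f(s)=1-e^{-hs},\qquad h>0.
\]
Note that $M\le h\chi$.

The first term in Eq.~\eqref{russo} can be bounded using only spin quantities. By Eq.~\eqref{Dpos}, $\mathrm{Cov}(f(s_0),f(s_v))\le\av{f(s)^2;0\con v}\le\Gamma(v)$, so $\sum_xf(s_x)$ has variance at most $V\chi$. The Lebowitz inequality gives $\mathrm{Var}(\mathcal E)\le VB/2$. Translation invariance and the Cauchy-Schwarz inequality now give the central estimate
\begin{equation}\label{cov}
|\mathrm{Cov}(f(s),\mathcal E)|\le(\chi B/2)^{1/2}\lesssim g^{-1/2}.
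\end{equation}
The parameter $g$ enters here, as the inverse of $\chi B$.

We estimate the merging term in two ways. First, $f(s_0+s_v)-f(s_0)=e^{-hs_0}f(s_v)$, and hence
\[
\mathcal P[f]=M\partial_hM-\sum_vJ(v)D_v(se^{-hs},f).
\]
Because $se^{-hs}\le1/h$, Eq.~\eqref{Dpos} gives
\[
0\le D_v(se^{-hs},f)\le h^{-1}D_v(1,f)\le\av{s;0\con v}.
\]
With Eqs.~\eqref{m2} and \eqref{cov} we obtain
\begin{equation}\label{burgers}
|\partial_\beta M-M\partial_hM|\lesssim g^{-1/2}\qquad(g\ge1).
\end{equation}
This is a two-sided analog of the Aizenman-Barsky inequality for independent percolation~\cite{ab}.

The second estimate holds for all $g$. For fixed spins the bonds are independent, an observation used in Refs.~\cite{hutch,pei} to bound two-arm probabilities. We combine it with an exploration bound of the type found in Refs.~\cite{os,dm}. Fix the spins and mark each site independently with probability $1-e^{-h}$. Let $A$ be the event that $\cl_0$ contains a mark, and $p_A$ its conditional probability, so that $\av{p_A}=M$. Explore $\cl_0$ one site at a time. If the current site is marked, stop; otherwise reveal all its unrevealed bonds to parallel spins.

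Each inspected site is marked with probability $1-e^{-h}$, and at most one mark is found. The mean number of inspected sites is therefore $p_A/(1-e^{-h})$. The mean number of sites whose bonds are revealed is $p_A/(e^h-1)\le p_A/h$. Let $\omega_e$ indicate the presence of bond $e$, whose probability is $p_e=1-e^{-2\beta J_e}$. The derivative of $p_A$ is the conditional mean of $\mathbf 1_AW$, where
\begin{equation}
W=\sum_{e\ \mathrm{revealed}}\frac{p_e'(\omega_e-p_e)}{p_e(1-p_e)}.
\end{equation}
The terms of $W$ are martingale increments of variance $4J_e^2/(e^{2\beta J_e}-1)\le2J_e/\beta$. The conditional mean of $W^2$ is thus at most $2p_A/(\beta h)$. We apply the Cauchy-Schwarz inequality and average over the spins to find $\mathcal P[f]\le M\sqrt{2/(\beta h)}$. Hence
\begin{equation}\label{linear}
\partial_\beta M\le\sqrt{2/(\beta h)}\,M+O(g^{-1/2}).
\end{equation}
The same exploration without marks gives
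\begin{equation}\label{contact}
\mathcal P[s]\le\big(2\chi\av{s^2}/\beta\big)^{1/2}.
\end{equation}

\section{Mass and number of the clusters in a fluctuation}\label{s:struct}

We now prove result (1). Define $\bar m(u)=R^{d/2}u^{(d+2)/4}$ and $m(u)=\min\{u^2,\bar m(u)\}$, so that $\bar m(\chi)=(\chi\xi^d)^{1/2}$ and $m=m(\chi)$. For a set $A$ let $Q_A=\sum_\cl|\cl\cap A|^2$. This is the conditional variance of the magnetization of $A$ given the bonds. Jensen's inequality and Eq.~\eqref{newman} therefore give
\begin{equation}\label{QA}
\av{Q_A^4}\lesssim(\chi|A|)^4.
\end{equation}

We begin with the upper bound on $\av X=\av{s^2}/\chi$. Equation~\eqref{m2} gives $\av X\le4\chi^2$, so we need only show that $\av{s^2}\lesssim\chi\bar m(\chi)$. Write $\av{s^2}=\sum_{x,y}P(0\con x,\,0\con y)$. For $r=2^j\xi<L/2$, $j\ge0$, let $T_r$ be the contribution of the terms with $r<\max(|x|,|y|)\le2r$. Let $Y$ count the connected pairs $(u,x)$ with $|u|\le r$ and $r<|x-u|\le2r$, and put $A=\{|x|\le3r\}$. Then $Y\le Q_A$, and $\av Y\lesssim r^d\chi(\xi/r)^2$ by Eq.~\eqref{spin}. No cluster has more than $Q_A^{1/2}$ sites in $A$. Averaging the origin over $|u|\le r$ and using H\"older's inequality, we obtain
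\begin{equation}
T_r\lesssim r^{-d}\av{YQ_A^{1/2}}\le r^{-d}\av Y^{5/6}\av{Q_A^4}^{1/6}\lesssim\chi^{3/2}r^{d/2}(\xi/r)^{5/3}.
\end{equation}
Because $d/2<5/3$, the sum over $j$ is $O(\chi^{3/2}\xi^{d/2})$. The terms with $|x|,|y|\le\xi$ obey the same bound, by the same argument with $r=\xi$ and with $Y$ counting all connected pairs with $|u|,|x-u|\le\xi$. Hence $\av X\lesssim m$.

We next show that small clusters are negligible. For $4\le n\le m$ define $\chi_n\in[2,\chi]$ by $m(\chi_n)=n$, and let $\beta_n\ge1/2$ be the inverse temperature at which the susceptibility is $\chi_n$. We integrate Eq.~\eqref{linear} from $\beta_n$ to $\beta$ with $h=1/n$. The coefficient of $M$ is at most $2n^{1/2}$, and $\beta-\beta_n\le2/\chi_n\le2n^{-1/2}$. The integrating factor is therefore at most $e^4$. The initial value is at most $\chi_n/n$, and $g^{-1/2}d\beta\le2\,d\chi/\bar m(\chi)$. Thus
\begin{equation}\label{key}
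M(\beta,1/n)\lesssim\frac{\chi_n}n+\int_{\chi_n}^\chi\frac{du}{\bar m(u)}.
\end{equation}

Because $m(u)/u^2$ is nonincreasing, $\chi_n/\chi\le(n/m)^{1/2}$. For $u\ge\chi_n$ we have $n\le\bar m(u)$, so
\[
\frac n{\bar m(u)}\le\Big(\frac n{\bar m(u)}\Big)^{1/2}\le\Big(\frac nm\Big)^{1/2}\Big(\frac\chi u\Big)^{(d+2)/8}.
\]
The last power is integrable at $u=0$. Since $f(s)\ge(1-e^{-1})s/n$ for $s\le n$, we conclude that
\begin{equation}
P(X\le n)=\frac{\av{s;s\le n}}\chi\lesssim\frac{nM(\beta,1/n)}\chi\lesssim\Big(\frac nm\Big)^{1/2}.
\end{equation}
For $1\le n<4$ it suffices that $P(X\le n)\le4/\chi\le4m^{-1/2}$, and the cases $n<1$ and $n>m$ are trivial. Equation~\eqref{r1a} is proved.

To obtain Eq.~\eqref{r1b}, let $m_1\ge m_2\ge\cdots$ be the numbers of sites that the clusters have in $\Lambda$, with ties broken by a rule that depends only on the bonds. The signs are independent, so $\av{S_k^2}=\av{\sum_{i\le k}m_i^2}$ and $\av{(S-S_k)^2}=\av{\sum_{i>k}m_i^2}$. For any $n$,
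\[
\av{S_k^2}\le kn^2+|\Lambda|\chi P(X>n).
\]
Markov's inequality and the choice $n=m(N/k)^{1/3}$ give the first bound.

For the second bound, clusters of total mass at most $n$ contribute at most $|\Lambda|\chi P(X\le n)$. Let $Y$ now be the number of sites of $\Lambda$ in the other clusters, so that $\av Y\le|\Lambda|\chi/n$. After the $k$ largest of these clusters are removed, the rest contribute at most
\[
\min(Q_\Lambda,Y^2/k)\le Q_\Lambda^{3/4}Y^{1/2}k^{-1/4}.
\]
The Cauchy-Schwarz inequality and Eq.~\eqref{QA} give
\begin{equation}\label{dust}
\Big\langle\sum_{i>k}m_i^2\Big\rangle\lesssim\chi\xi^d\Big[\Big(\frac nm\Big)^{1/2}+\Big(\frac Nk\Big)^{1/4}\Big(\frac mn\Big)^{1/2}\Big].
\end{equation}
We take $n=m(N/k)^{1/4}$ to finish. This argument uses only that $|\Lambda|=O(\xi^d)$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
quantity & Refs.~\cite{klein00,klein07} & $g\gg1$ & $g\ll1\ll G$\\
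\hline
cluster mass & $\e^{-3/2}$ & $\e^{-2}$ & $R^{d/2}\e^{-(d+2)/4}$\\
clusters in a fluctuation & $G$ & $\e G$ & $1$\\
cluster mass divided by $\xi^d$ & $\e^{1/2}/G$ & $1/G$ & $(\e/G)^{1/2}$\\
density of a fluctuation & $(\e/G)^{1/2}$ & $(\e/G)^{1/2}$ & $(\e/G)^{1/2}$\\
\hline
\end{tabular}
\caption{\label{tab}Orders of magnitude for the clusters that carry the susceptibility. The last two columns follow from Eqs.~\eqref{r1a} and \eqref{r1b}.}
\end{table}

In summary, the cluster structure changes at $g\asymp1$, well inside the near-mean-field region (see Table~\ref{tab}). The amplitude $mN^{1/2}$ of a fluctuation agrees with that of Klein et al., but its two factors do not. Since $m=\e^{-3/2}\min(\chi,G)^{1/2}$, clusters of mass $O(\e^{-3/2})$ carry only a fraction $O(\min(\chi,G)^{-1/4})$ of the susceptibility.

The simulation in Fig.~2 of Ref.~\cite{klein07} gave a mass exponent near $3/2$ for $d=2$, $R=20$, and $0.03\le\e\le0.2$. In that range $g$ runs from about $0.4$ to $16$, across the change from exponent $1$ to exponent $2$. The crossover may account for the measured slope, although our constants are not explicit enough to test this.

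\section{Cluster structure in the many-cluster regime}\label{s:many}

We prove result (2) by solving Eq.~\eqref{burgers} along its characteristics $dh/d\beta=-M$, followed toward smaller $\beta$. Let $\Psi=h-M/\chi$. For $g\ge1$, along a characteristic,
\begin{equation}
\Big|\frac{dM}{d\beta}\Big|\lesssim g^{-1/2},\qquad
\Big|\frac{d\Psi}{d\beta}\Big|=\Big|\frac1\chi\frac{dM}{d\beta}+M\Big(1-\frac{\chi'}{\chi^2}\Big)\Big|\lesssim\frac{g^{-1/2}}\chi.
\end{equation}
Label two points on a characteristic by 1 and 2, with $\beta_1<\beta_2$, and put $\gamma=g_2^{-1/2}\le1$. Equation~\eqref{dbeta} and $M\le h\chi$ give
\begin{equation}\label{cons}
|M_2-M_1|\lesssim\gamma/\chi_1,\qquad|\Psi_2-\Psi_1|\lesssim\gamma/\chi_1^2,\qquad h_1\chi_1^2\le h_2\chi_2^2.
\end{equation}
Let $\kappa=\av{s^2}/\chi^3\le4$. A Taylor expansion in $h$, with Eqs.~\eqref{m2} and \eqref{m3}, gives
\begin{equation}\label{taylor}
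0\le h\chi-M\le2h^2\chi^3,\qquad\Psi=\tfrac12\kappa M^2+O(h^3\chi^4).
\end{equation}

We first show that $\kappa$ remains close to its value $1$ at $\beta=0$. Suppose that $\chi_2\le2\chi_1$, and take $h_2=\theta/\chi_2^2$ with $\theta=\gamma^{1/3}/4$. Then $M_2\ge\theta/(2\chi_2)$ and $M_1,M_2\le\theta/\chi_1$. Equations~\eqref{cons} and \eqref{taylor} imply that
\[
|\kappa_2-\kappa_1|\lesssim\gamma/\theta^2+\theta\lesssim g_2^{-1/6}.
\]
Each halving of $\chi$ multiplies $g$ by $2^{3-d/2}$, so these errors form a geometric series. Therefore
\begin{equation}\label{kappa}
\av{s^2}=\chi^3\big[1+O(g^{-1/6})\big].
\end{equation}

Now fix $t>0$ and $\delta\in(0,1)$, and put $\mu(t)=\chi M(\beta,t/\chi^2)\le t$. Follow the characteristic from $(\beta,t/\chi^2)$ back to $\chi_1=\delta\chi$, which is possible once $\chi\ge1/\delta$. Along it $\chi M\le t+O(\gamma/\delta)$, where $\chi$ is the final susceptibility. By Eq.~\eqref{dbeta} we then have $h_1\chi_1^2\le3\delta t+O(\gamma)$. We apply Eqs.~\eqref{taylor} and \eqref{kappa} at point 1 and return to point 2 with Eq.~\eqref{cons}. Since $\chi^2\Psi_2=t-\mu$, the result as $\gamma\to0$ is
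\begin{equation}
\limsup\big|t-\mu-\tfrac12\mu^2\big|\lesssim\delta t^3.
\end{equation}
Because $\delta$ is arbitrary, $\mu(t)\to\sqrt{1+2t}-1$. The functions $\mu$ are concave, so their derivatives also converge:
\begin{equation}
\av{e^{-tX/\chi^2}}=\frac{d\mu}{dt}\to(1+2t)^{-1/2}.
\end{equation}
The limit is the Laplace transform of the square of a standard normal variable, whose density is $(2\pi t)^{-1/2}e^{-t/2}$. The mean number of clusters in result (2) is
\[
\xi^d\av{s^{-1};s>u\chi^2}=g\,\av{(X/\chi^2)^{-2};X>u\chi^2},
\]
and Eq.~\eqref{r2} follows.

The Kac limit, in which $R\to\infty$ before $\e\to0$, belongs to this regime. A fluctuation there is indeed a signed sum of many clusters, as Klein et al.\ proposed. Their sizes follow the law of mean-field percolation, with cutoff $\e^{-2}$.

\section{Cluster structure in the few-cluster regime}\label{s:few}

The window $g\ll1\ll G$ corresponds to $R^{-2d/(4-d)}\ll\e\ll R^{-2d/(6-d)}$. In it the large clusters avoid each other. To see this, define
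\begin{equation}
\Theta=\frac{\mathcal P[s]}{\chi^2}=\frac1{V\chi^2}\Big\langle\sum_{\cl\ne\cl'}|\cl||\cl'|\sum_{u\in\cl,\,v\in\cl'}J(u-v)\Big\rangle.
\end{equation}
This quantity compares the mass-weighted number of contacts with its value for independently placed clusters. For $g\le1$ we have $\chi\ge G_0$ and hence $\beta\ge1/2$. Equations~\eqref{contact} and \eqref{r1a} then give
\begin{equation}\label{theta}
\Theta\lesssim m^{1/2}/\chi=g^{1/4}\qquad(g\le1).
\end{equation}

\subsection{Three dimensions}

For $d=3$ we have $\chi_n=\max\{n^{1/2},R^{-6/5}n^{4/5}\}$. The integral in Eq.~\eqref{key} is at most $4\chi_n/\bar m(\chi_n)\le4\chi_n/n$. Hence $P(s\ge n)\lesssim M(\beta,1/n)\lesssim\chi_n/n$, which is the upper bound in Eq.~\eqref{r3}. The case $n<4$ is trivial.

For the lower bound, Eq.~\eqref{r1a} provides a constant $c\in(0,1)$ such that $P(cm\le X\le m/c)\ge1/2$ throughout the region~\eqref{hyp}. Given $1\le n\le cm$, choose $\tilde\beta\le\beta$ at which the susceptibility $\tilde\chi$ satisfies $m(\tilde\chi)=n/c$. Then $\tilde\chi\ge\chi_n$, and monotonicity in $\beta$ gives
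\[
P_\beta(s\ge n)\ge P_{\tilde\beta}(s\ge n)=\tilde\chi\av{X^{-1};X\ge n}_{\tilde\beta}\ge\frac{c^2\chi_n}{2n}.
\]
Equation~\eqref{r3} is proved.

The exponent changes from $1/2$ to $1/5$ at $n\asymp R^4$, and the second power law extends to $n\asymp R^9$ when $G\asymp G_0$. The value $1/5$ is also the volume exponent of the sign clusters of the three-dimensional Gaussian free field on a metric graph~\cite{cd,dpr}.

\subsection{One dimension}

In $d=1$ we can identify the clusters themselves. We take the limit specified in result (3), in which $\chi=G/g\to\infty$ and $N=1$. Constants may now depend on $\lambda$.

We first determine the limit of the spins. By Eq.~\eqref{spin},
\[
0\le\beta-1+1/\chi\le\int b\,d\beta\lesssim1/(G\chi).
\]
The function $\delta_0+\beta J*\Gamma-\Gamma$ is nonnegative by Eq.~\eqref{simon}, and its sum is $1-(1-\beta)\chi=O(1/G)$. Its Fourier transform is therefore $O(1/G)$, and uniformly in $k$,
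\begin{equation}\label{oz}
\hG(k)=\frac{1+O(1/G)}{\e+\beta a(k)}.
\end{equation}

Let $K$ be the uniform distribution on $|x|\le R/2$. Let $\cl^{(i)}$ be the $i$th largest cluster and $\eta_i$ its sign, padding the list with empty sets. On the circle of length $\lambda$ define
\[
\rho_i^R(t)=(\ell/\chi)^{1/2}\,(K*\mathbf 1_{\cl^{(i)}})(\lfloor tL/\lambda\rfloor),\qquad\phi^R=\sum_i\eta_i\rho_i^R.
\]
Then $\int\rho_i^R=(1+o(1))|\cl^{(i)}|/(\chi\ell)^{1/2}$. Equation~\eqref{oz} shows that the covariance of $\phi^R$ converges to that of $\phi$. It also shows that the lattice modes with $|k|>A/\ell$ contribute $O(A^{-1}+\chi^{-1/2})$ to $\av{\|\phi^R\|_2^2}$, so $\phi^R$ is tight in $L^2$. The integral of $\phi^R$ against a bounded nonnegative function has fourth cumulant $O(1/G)$. Equation~\eqref{newman} then identifies the limit as $\phi$.

Flipping one cluster preserves the distribution, so $\phi^R-2\eta_i\rho_i^R$ has the same law as $\phi^R$. Hence each $\rho_i^R$ is tight in $L^2$. Along a subsequence, $(\phi^R,(\eta_i,\rho_i^R)_i)$ converges in distribution to a limit $(\phi,(\eta_i,\rho_i)_i)$, in which the signs are independent of each other and of the $\rho_i$. Both $\phi$ and $\phi-2\eta_i\rho_i$ are continuous, because they have the same law. Thus each $\rho_i$ is continuous.

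Since $K*K\lesssim J$ away from the origin, Eq.~\eqref{theta} gives
\begin{equation}
\Big\langle\sum_{i\ne j}\int\!\rho_i^R\int\!\rho_j^R\int\!\rho_i^R\rho_j^R\Big\rangle\lesssim\Theta\to0.
\end{equation}
Therefore $\rho_i\rho_j=0$ for $i\ne j$. The series $\sum_i\eta_i\rho_i$ converges in $L^2$, because $\sum_i\av{\|\rho_i\|_2^2}\le\liminf\av{\|\phi^R\|_2^2}<\infty$. Equation~\eqref{dust}, applied to the whole ring, shows that its sum is $\phi$. It follows that $\rho_i(|\phi|-\rho_i)=0$ almost everywhere, and by continuity everywhere. So $\rho_i/|\phi|$ is constantly $0$ or $1$ on each component of $\{\phi\ne0\}$, and each component belongs to exactly one index $i$.

It remains to show that no index has two components. Averaging over the $\eta_i$ gives, for almost all $t$ and $u$,
\[
\av{\phi(t)\phi(u)}=\av{|\phi(t)\phi(u)|;\ t,u\text{ belong to the same index}}.
\]
The law of $\phi$ is that of a Brownian loop weighted by $\exp(-\frac12\int\phi^2)$. By reflection at the zeros, the signs of its components are independent and symmetric given $|\phi|$ (compare Ref.~\cite{lupu}). Hence also
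\[
\av{\phi(t)\phi(u)}=\av{|\phi(t)\phi(u)|;\ t,u\text{ belong to the same component}}.
\]
The second event is contained in the first, so the two agree almost surely. Each nonzero $\rho_i$ is thus the restriction of $|\phi|$ to a single component. The areas $\int\rho_i$ are ordered, so their law does not depend on the subsequence. This completes the proof of result (3).

\section{Summary and conclusions}\label{s:sum}

The condition for Gaussian fluctuations and the condition for many clusters are different. The first is $R^d\e^{2-d/2}\gg1$, and the second is $R^d\e^{3-d/2}\gg1$. Between the two, a Gaussian fluctuation is carried by a bounded number of clusters. The random walk picture of Refs.~\cite{klein00,klein07} holds when the second condition is met, with the cluster mass and number given in Table~\ref{tab}.

Our analysis is static and is confined to zero field on the high temperature side. It does not address the cluster lifetimes proposed by Klein et al.\ or their results near the spinodal. It also leaves open the scaling function at fixed $g$, and whether the clusters in the few-cluster regime converge to the sign clusters of the free field in $d=2$ and $d=3$.

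\appendix
\section{Percolation mapping and correlation inequalities}

The following facts hold for ferromagnetic pair couplings on any finite graph in zero field.

The joint law of spins and bonds is the Edwards-Sokal coupling~\cite{es,grimmett}. Given the bonds, the clusters have independent symmetric signs, so $\Gamma(x)=P(0\con x)$. The bond distribution is stochastically increasing in each coupling. Given $\cl_0=A$, the bonds outside $A$ are distributed as in the model with $A$ removed.

Spin correlations are nonnegative and increase with the couplings~\cite{griffiths}. Let $u_4$ be the fourth joint cumulant of the spins at $x_1,\dots,x_4$, which need not be distinct. The inequalities of Aizenman~\cite{aiz} and Lebowitz~\cite{leb} are, respectively,
\begin{equation}\label{tree}
-2\sum_y\prod_{i=1}^4\av{\sigma_y\sigma_{x_i}}\le u_4\le0.
\end{equation}
We also use the mean-field inequality~\cite{simon}
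\begin{equation}\label{simon}
\Gamma\le\delta_0+\beta J*\Gamma.
\end{equation}
If $Y$ is a linear combination of spins with nonnegative coefficients, variance $\kappa_2$, and fourth cumulant $\kappa_4$, then Newman's consequence of the Lee-Yang theorem~\cite{newman} gives, for real $z$,
\begin{equation}\label{newman}
\frac{\kappa_2z^2}2-\frac{|\kappa_4|z^4}{24}\le\ln\av{e^{zY}}\le\frac{\kappa_2z^2}2.
\end{equation}

Finally we derive Eq.~\eqref{russo}. Differentiating the Boltzmann weight of the spins gives the covariance with $\mathcal E$. Next differentiate $p_e$ at fixed spins, using $p_e'=2J_e(1-p_e)$. The result is $2J_e$ times the mean increase of $F(s_0)$ on adding $e$, restricted to the event that $e$ is absent and its two spins are parallel. The increase vanishes unless $e$ joins a site $u\in\cl_0$ to a site $v\notin\cl_0$. Given the bonds, these two spins are parallel with probability $1/2$. The sum over $e$ is therefore
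\[
\sum_{u,v}J(v-u)\av{F(s_0+s_v)-F(s_0);\,0\con u,\ 0\ncon v}.
\]
Translating $u$ to the origin produces the factor $s_0$ and gives $\mathcal P[F]$.

\end{document}
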